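# Unbounded multistability in the quasiperiodically forced circle map

Claude

*Autonomous unpublished manuscript*

**Abstract.** An invertible Arnol′d circle map has at most one attracting periodic orbit. Under quasiperiodic forcing several attracting invariant curves can share one phase-locked region. Perturbation theory accounts for two, and four have been seen numerically. We prove that there is no upper bound. Let the forcing frequency be the golden mean, or any number of constant type. For every $N$ and every sufficiently small nonlinearity $K$, the tongue with zero rotation number contains an open set of parameters with exactly $N$ attractors. These pockets of multistability occur at forcing amplitudes of order $K^{-2}$, and we describe them by an explicit normal form.

## 1. Introduction

The Arnol′d circle map [Arnol′d, 1965]

$$x_{n+1}=x_n+\Omega+\frac{K}{2\pi}\sin 2\pi x_n \pmod 1 \tag{1}$$

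is a standard model of phase-locking in driven oscillators and Josephson junctions [Bohr et al., 1984]. For $0<K<1$ each phase-locked region, or tongue, carries a single periodic attractor. Coexisting attractors can be produced by changing the nonlinearity [McGehee & Peckham, 1996], and general families of circle maps can have many of them [Kozlovski, 2013; Shilin, 2026].

In this paper we keep the nonlinearity of (1) and add a sinusoidal forcing with irrational frequency. Glendinning et al. [2000] found bistability in the main tongue of this system, and Glendinning & Wiersig [1999] explained it by second order perturbation theory. Osinga et al. [2001] computed pockets with up to four attractors for $K=0.8$ and golden mean frequency. They also observed that no more than two attractors remain for small $K$ and moderate forcing. To our knowledge, four is the largest number reported for this tongue.

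Later rigorous work has mainly concerned strange nonchaotic attractors [Jäger, 2009], density of mode-locking [Wang & Zhang, 2022] and synchronization [Rajasekar, 2026] in forced circle maps. Closest to our subject, Delshams & Ortega [2026] reduce the search for invariant curves to a scalar equation. They assume that the frequency is of constant type and that $K$ lies below a threshold depending on the forcing amplitude.

Our aim is to show that *every* number of attractors occurs in the main tongue, and that it does so for *all* small $K$. In particular, the maximal number of coexisting attractors tends to infinity as $K\to0$.

The mechanism is as follows. To first order in $K$ the fiber maps are Möbius transformations, as for the Josephson equation (see [Glutsyuk & Rybnikov, 2017]). This part can be removed by a change of coordinates. The second order part is not Möbius. For a suitable large forcing amplitude it is dominated by a single resonant Fourier mode, which interacts with the change of coordinates only at a prescribed high order. The result is a vector field with many zeros.

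The paper is organized as follows. Section 2 introduces the map. Section 3 states the results and derives the number of attractors from a normal form. Section 4 removes the Möbius part, and Sec. 5 computes the normal form. We end with a summary in Sec. 6 and an Appendix on the choice of the forcing amplitude.

## 2. The Quasiperiodically Forced Circle Map

We study the map of the torus with lift

$$x_{n+1}=x_n+\Omega+\frac{K}{2\pi}\sin2\pi x_n+\varepsilon\sin2\pi\vartheta_n,\qquad \vartheta_{n+1}=\vartheta_n+\omega \pmod 1. \tag{2}$$

The frequency $\omega\in(0,1)$ is of *constant type*, that is, $\inf_{m\ge1}m\|m\omega\|>0$, where $\|\cdot\|$ is the distance to the integers. All quadratic irrationals, including $(\sqrt5-1)/2$, have this property. The *main tongue* is the set of parameters with rotation number $\lim (x_n-x_0)/n=0$.

### 2.1. The unforced system

For $\varepsilon=0$ and $K<1$ the main tongue is $|\Omega|\le K/2\pi$. In its interior (1) has one attracting and one repelling fixed point. These give two invariant curves of (2).

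### 2.2. The forced system

Put

$$\alpha=2\pi\omega,\qquad \theta=2\pi\vartheta-\pi\omega-\frac\pi2,\qquad u(\theta)=\frac{\pi\varepsilon}{\sin\pi\omega}\sin\theta,\qquad y=2\pi x-u(\theta).$$

Then (2) becomes $(\theta,y)\mapsto(\theta+\alpha,f_\theta(y))$ with

$$f_\theta(y)=y+2\pi\Omega+K\sin(y+u(\theta)). \tag{3}$$

The Fourier coefficients of $e^{\mathrm iu}$ are the Bessel functions $J_m(\pi\varepsilon/\sin\pi\omega)$. To first order, the width of the main tongue is proportional to $|J_0|$. Following Osinga et al. [2001], we call the narrow parts near the zeros of $J_0$ *regions of overlap*.

## 3. The Internal Structure of the Main Tongue for Small $K$

**Theorem 1.** *Let $\omega$ be of constant type and $N\ge1$. There are $K_N>0$ and $C_N>1$ such that, for every $0<K<K_N$, the following holds on a nonempty open set of pairs $(\varepsilon,\Omega)$ with $C_N^{-1}<K^2\varepsilon<C_N$.*

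*The map (2) has exactly $N$ attracting and $N$ repelling invariant curves. They are hyperbolic, and they are graphs of analytic periodic functions invariant under the lift, so the rotation number is zero. Every orbit that is not on a repelling curve converges to an attracting one.*

This is a consequence of a normal form. Define polynomials by $P_0(x)=x$ and $P_{i+1}=(1-x^2)P_i'$, so that $P_i(\tanh z)$ is the $i$th derivative of $\tanh z$. Put

$$V_j(y)=\sin y\;P_j(\cos y).$$

**Theorem 2.** *Fix $\omega$ of constant type, an even $j\ge4$, an integer $r\ge1$ and $M,\eta>0$. For every sufficiently small $K$ there are $\varepsilon_*\asymp K^{-2}$ and nonzero numbers $\tau,\tau_0,\tau_1$, tending to zero with $K$, with the following property. If*

$$\Omega=\tau_0\lambda_0,\qquad \varepsilon=\varepsilon_*+\tau_1\lambda_1,\qquad |\lambda_0|,|\lambda_1|\le M,$$

*then an analytic change of the fiber coordinate, with lift periodic in $\theta$, turns (3) into*

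$$y\mapsto y+\tau\big[\lambda_0+\lambda_1\sin y+V_j(y)+E(\theta,y)\big],\qquad \sup_\theta\|E(\theta,\cdot)\|_{C^r}\le\eta. \tag{4}$$

For example, $V_4=8\sin^3y\cos y\,(2-3\cos^2y)$ gives a pocket with five attractors.

### 3.1. The limiting bifurcation diagram

**Lemma 1.** *Let $j\ge4$ be even and $1\le N\le j+1$. For some $(\lambda_0,\lambda_1)$ the function $v=\lambda_0+\lambda_1\sin y+V_j$ has exactly $2N$ zeros on the circle, all simple.*

*Proof.* By Rolle's theorem and induction, the polynomial $P_j$ of degree $j+1$ has $j+1$ simple roots in $[-1,1]$, including $\pm1$. It is odd, so $P_j'(1)=P_j'(-1)$ and $P_j'(0)\neq0$. For small $\lambda_1\ne0$, exactly one of the roots $\pm1$ therefore moves into $(-1,1)$. Hence $U=\sin y\,(\lambda_1+P_j(\cos y))$ has $2j+2$ simple zeros.

The points $\pm\pi/2$ are not critical for $U$, so its critical points solve $\lambda_1=-V_j'(y)/\cos y$. Apart from finitely many values of $\lambda_1$, they are nondegenerate and are nonconstant analytic functions $y_i(\lambda_1)$. The corresponding critical values have derivative $\sin y_i$.

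Suppose that two critical values agree on an interval of $\lambda_1$. Then $y_2=\pi-y_1$ there. Since $V_j(\pi-y)=-V_j(y)$, this forces $V_j(y_1)\equiv0$, which is impossible.

We may thus choose a small $\lambda_1$ for which the critical points are nondegenerate and have distinct values. As $\lambda_0$ increases from $0$ to $\infty$, the number of zeros of $\lambda_0+U$ goes from $2j+2$ to $0$ in steps of $\pm2$. ∎

### 3.2. From zeros to invariant curves

*Proof of Theorem 1.* Take $v$ from Lemma 1. Choose disjoint closed intervals around its zeros, and $\eta>0$, such that $|v'|\ge2\eta$ on the intervals and $|v|\ge2\eta$ outside their interiors. Apply Theorem 2 with $r=1$.

On $N$ of the intervals $\tau v'<0$. The fiber maps (4) send each of these into its interior, with derivative in $(0,1-\eta|\tau|]$. The graph transform is a contraction and gives an invariant curve that attracts the whole annulus. The curve is analytic, because the contraction extends to a thin complex neighborhood. The inverse map gives a repelling curve in each of the other $N$ annuli.

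Between the annuli, an orbit moves by at least $\eta|\tau|$ per step towards an attracting annulus. It cannot jump over that annulus, since the fiber maps preserve order. Finally, in fixed coordinates all these conditions are open in the parameters. ∎

The conditions are also open in $\omega$. Hence the number of attractors in the main tongue is unbounded for a residual set of frequencies as well.

## 4. The Structure of the Map for Large Forcing

Sections 4 and 5 prove Theorem 2. We choose, in this order, a small $\kappa>0$, a large integer $R$ and a small $\delta>0$. Then we let $K\to0$.

From now on the constants in $C$, $O(\cdot)$ and $\asymp$ depend only on $\omega,j,r,M$. Constants $C_R$ may also depend on $\kappa,R,\delta$. We write $\langle F\rangle$ for the mean over real $\theta$, $\|F\|_p$ for the normalized $L^p$ norm, and $F^+(\theta)=F(\theta+\alpha)$.

### 4.1. Scales and resonant modes

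Let $Q$ be a power of two with $\kappa/2<K\sqrt Q\le\kappa$. Put

$$\nu_m=Q\|m\omega\|,\qquad \|c\|_-^2=\sum_m\frac{|c_m|^2}{1+\nu_m}.$$

If $I$ consists of $D\le CQ$ consecutive integers, the points $m\omega$, $m\in I$, are $1/(CD)$-separated modulo 1. For $\Lambda\geq1$ this gives

$$\#\{m\in I:\nu_m\le\Lambda\}\le1+\frac{C\Lambda D}{Q},\qquad \sum_{m\in I,\ 1+\nu_m\ge\Lambda}\frac1{1+\nu_m}\le C\Big(\frac1\Lambda+\frac DQ\log Q\Big). \tag{5}$$

Separation also gives $\sum_{0<|m|\le D}\|m\omega\|^{-2}\le CD^2$ for every $D$. With the Cauchy–Schwarz and Parseval inequalities this yields the estimate of Rüssmann [1976]. If $F$ is holomorphic and bounded for $|\operatorname{Im}\theta|<d_0/Q$ and $0<d<d_0\le1$, then $h^+-h=F-\langle F\rangle$ has a solution of mean zero with

$$|h|\le CQd^{-1}\sup|F|\qquad\text{for }|\operatorname{Im}\theta|<(d_0-d)/Q. \tag{6}$$

Choose an even $q\asymp Q$ and an odd $p$ such that $\varpi=q\omega-p$ satisfies $|\varpi|\asymp1/Q$. This is possible because two consecutive convergents and their mediant represent all three nonzero classes of $(p,q)$ modulo 2. Set

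$$k=2j-1,\qquad m_0=kq/2,\qquad W=Q^{1-3\delta}.$$

Then $2q\le\frac47m_0$ and $\|m_0\omega\|=\frac12-O(1/Q)$. The constant type condition, applied to $2|m|-kq$ and to $|m|-kq$, gives

$$\big(1+\big||m|-m_0\big|\big)(1+\nu_m)\ge Q/C,\qquad \big||m|-2m_0\big|(1+\nu_m)\ge Q/C. \tag{7}$$

The first inequality holds for all $m$, and the second for $|m|\ne2m_0$.

### 4.2. The choice of the forcing amplitude

We write $u=(a+s)\sin\theta$, where $a\in\mathcal A=[m_0+W,m_0+2W]$ is to be chosen and $|s|\le1$. Define

$$\Phi_m=\Phi_m(a)=\sqrt{a^2-m^2}-m\arccos\frac ma-\frac\pi4,\qquad \beta_m=\frac{KQ}{\sqrt{2\pi}}\,(m_0^2-m^2)^{-1/4}.$$

Note that $\Phi_{-m}=\Phi_m+m\pi$ and that $\beta_0,\beta_q,\beta_{2q}\asymp\kappa$. Let $c^0_m=\beta_m\cos\Phi_m$ if $|m|\in\{q,2q\}$, and $c_m^0=0$ otherwise.

We want the modes $\pm q,\pm2q$ to dominate. To measure this we allow $s$ to be complex and introduce a second complex parameter $\zeta$:

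$$c_m(s,\zeta)=\tfrac12KQ\,[J_m(a+s)+\zeta J_m(a)]-\zeta c_m^0,\qquad \xi(\theta)=\frac1Q\sum_{|m|\le2m_0}c_me^{\mathrm im\theta}.$$

For $\zeta=0$ we have $\xi=\frac12Ke^{\mathrm iu}$, up to an error that is exponentially small in $Q$ by (A.3). For $(s,\zeta)=(0,-1)$ we have $c=c^0$. Put

$$X(\theta)=-\begin{pmatrix}0&\xi(-\theta)\\ \xi(\theta)&0\end{pmatrix},\qquad A=\exp X,\qquad \Pi=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Since $c_{-m}=(-1)^mc_m$, we have the symmetries

$$A(\theta+\pi)=\Pi A(\theta)\Pi,\qquad \overline{A(\theta)}=\Pi A(\theta)\Pi\quad\text{for real }\theta,s,\zeta. \tag{8}$$

Also $|X|\le CRQ^{-1/2}$ for $|\operatorname{Im}\theta|\le1/Q$, $|s|\le1$ and $|\zeta|\le R$. With $X_i=X(\theta+i\alpha)$, let

$$A_n=e^{X_{n-1}}\cdots e^{X_0},\qquad S_n=\sum_{0\le i<n}X_i,\qquad T_n=\sum_{0\le i'<i<n}X_iX_{i'}+\frac12\sum_{0\le i<n}X_i^2 .$$

**Proposition 1.** *There is $a\in\mathcal A$ with the following properties.*

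*(a) $|\cos\Phi_q|,|\cos\Phi_{2q}|\ge\frac14$, and $c_0(s,0)=\beta_0\cos(\Phi_0+s)+o(1)$ uniformly for $|s|\le1$.*

*(b) For $|s|\le1$, $|\zeta|\le R$, $t=2^{-\ell}$ with $0\le\ell\le\log_2Q$, and $n=tQ$,*

$$\|S_n\|_2^2\le Ct\log^2Q,\qquad \|S_n\|_4^4+\|T_n\|_2^2\le C(\ell+1)^2\big(\kappa^4t^{3/2}+tQ^{-\delta/5}\big).$$

*(c) The number $\mathcal J=J_{2m_0}(2a)$ satisfies $|\mathcal J|\asymp Q^{-1/2+3\delta/4}$. Uniformly for real $|s|\le1$, we have $J_{2m_0}(2a+2s)=\mathcal J(1+o(1))$ and*

$$\sum_{|m|\le4m_0,\ |m|\ne2m_0}\frac{J_m(2a+2s)^2}{1+\nu_m}\le\frac{\log^2Q}{Q}.$$

The proof is in the Appendix. We fix such an $a$.

### 4.3. Long products

The sum of $Q$ terms $|X_i|$ is of order $\sqrt Q$, so bounds on $A_n$ must come from cancellation. We use the dyadic argument of rough path theory [Lyons, 1998; Davie, 2008].

**Lemma 2.** *For $|\operatorname{Im}\theta|\le1/Q$, $|s|\le1$, $|\zeta|\le R$ and $0\le n\le Q$,*

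$$|A_n-1|\le C\kappa,\qquad |A_n-1-S_n|\le C\kappa^2,\qquad \|A_n-1\|_2^2\le\frac nQ\log^CQ .$$

*Proof.* Fix $\theta,s,\zeta$. For an interval $I$ of times, define $A_I,S_I,T_I$ in the same way as above. The large sieve inequality [Montgomery, 1978] gives

$$\sum_{|i|\le4Q}|F(\theta+i\alpha)|^2\le CQ\|F\|_2^2$$

for trigonometric polynomials $F$ of degree at most $4m_0$. Indeed, the points are $1/(CQ)$-separated, and an imaginary shift by at most $1/Q$ changes $\|F\|_2$ by a bounded factor. This applies to the entries of $S_n$, to their squares, and to the entries of $T_n$.

For $0\le i_0<Q$, cut $[-i_0,4Q-i_0)$ into blocks of length $n=tQ$, $t=2^{-\ell}$. Over these blocks put

$$\mathsf x_\ell^2=\sum|S_I|^2,\qquad \mathsf y_\ell^2=\sum|T_I|^2,\qquad \mathsf z_\ell=\max|S_I|.$$

Averaged over $i_0$, the quantities $\mathsf x_\ell^2,\mathsf y_\ell^2,\mathsf z_\ell^4$ are at most $C/t$ times $\|S_n\|_2^2,\|T_n\|_2^2,\|S_n\|_4^4$. By Markov's inequality, one $i_0$ achieves these bounds for all $\ell$, with an extra factor $C(\ell+1)^2$. Proposition 1(b) and $\|S_n\|_2\le\|S_n\|_4$ then give

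$$\mathsf y_\ell+\mathsf z_\ell^2\le C(\ell+1)^2\big(\kappa^2t^{1/4}+Q^{-\delta/10}\big),$$

$$\mathsf x_\ell\le C\min\big\{\log^2Q,\ (\ell+1)^2(\kappa t^{-1/8}+t^{-1/4}Q^{-\delta/20})\big\}.$$

Since $\ell\le\log_2Q$, it follows for large $Q$ that

$$\mathsf y_\ell+\mathsf z_\ell^2+\mathsf x_\ell\mathsf y_\ell\le C\kappa^2(\ell+1)^{-6}. \tag{9}$$

Let $U_I=A_I-1-S_I-T_I$, and let $\mathsf r_\ell=\sum|U_I|$ over the blocks of level $\ell$. If $I$ has first half $I'$ and second half $I''$, then $T_I=T'+T''+S''S'$, in the obvious notation. Hence

$$U_I=U''A'+(1+S''+T'')U'+S''T'+T''S'+T''T',$$

and therefore

$$\mathsf r_{\ell-1}\le(1+\mathsf z_\ell+\mathsf y_\ell+\mathsf r_\ell)\,\mathsf r_\ell+2\mathsf x_\ell\mathsf y_\ell+\mathsf y_\ell^2 .$$

For blocks of length one, $\mathsf r_\ell\le CR^3Q^{-1/2}$. Downward induction using (9) gives $\mathsf r_\ell\le C\kappa^2(\ell+1)^{-5}$ when $\kappa$ is small.

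Every interval $I\subset[0,2Q)$ of length at most $Q$ is a disjoint union of blocks $I'$, at most two of each level. Multiplying the corresponding matrices gives the first two assertions. It also gives

$$|A_I-1|^2\le C\log Q\sum_{I'}|A_{I'}-1|^2.$$

Sum this over $I=[i,i+n)$, $0\le i<Q$. Each block is used at most $n$ times, so the sum is at most

$$Cn\log Q\sum_\ell(\mathsf x_\ell^2+\mathsf y_\ell^2+\mathsf r_\ell^2)\le n\log^CQ.$$

Integration over real $\theta$ gives the last assertion. ∎

### 4.4. Removing the Möbius part

**Lemma 3.** *There are a matrix function $B(\theta;s,\zeta)$ and a scalar function $\sigma(s,\zeta)$, holomorphic for $|\operatorname{Im}\theta|<1/(2Q)$, $|s|<1$ and $|\zeta|<R$, such that*

$$AB=e^{-\sigma\Pi/2}B^+,\qquad \langle B\rangle=1,\qquad |B-1|+Q|\sigma|\le C\kappa,\qquad Q\sigma=2c_0+O(\kappa^2).$$

*The matrix $B$ has the symmetries (8), and $\sigma$ is real for real parameters.*

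*Proof.* We start by averaging iterates, as in Herman [1979]. Put $B_0=(Q^{-1}\sum_{n<Q}A_n)^{-1}$. Telescoping gives

$$(B_0^+)^{-1}AB_0=1+E_0,\qquad QE_0=(A_Q-1)B_0=S_Q+O(\kappa^2).$$

By Lemma 2, $B_0-1$ and $QE_0$ are $O(\kappa)$. Also $\langle S_Q\rangle=-c_0\Pi$.

We continue with Newton's method with a counterterm [Moser, 1967]. Suppose that $(B^+)^{-1}\Gamma AB=1+E$, where $\Gamma$ is constant and $B$ is close to $1$. Initially $\Gamma=1$. There is a unique constant matrix $Y$ such that $\tilde Y=(B^+)^{-1}YB^+$ has mean $\langle E\rangle$, and $Y=\langle E\rangle+O(|B-1||E|)$. Solve $h^+-h=E-\tilde Y$ by (6). Replace $\Gamma$ by $(1-Y)\Gamma$ and $B$ by $B(1+h)$. The new error is

$$(1+h^+)^{-1}\big[(E-\tilde Y)h-\tilde YE(1+h)\big].$$

Let $e_i=Q\sup|E|$ at step $i$, and shrink the strip by $2^{-i-2}/Q$ at that step. Then $|h|\le C2^ie_i$ and $e_{i+1}\le C2^ie_i^2$. For small $\kappa$ we get $\sum2^ie_i\le C\kappa$ and $\sum_{i\ge1}e_i\le C\kappa^2$. The scheme therefore converges uniformly to a solution of $\Gamma AB=B^+$, with

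$$B=1+O(\kappa),\qquad Q(\Gamma-1)=c_0\Pi+O(\kappa^2).$$

Each step preserves (8), so $\Gamma$ commutes with $\Pi$ and is real for real parameters. Taking the mean of $\log\det$ gives $\det\Gamma=1$. Hence $\Gamma=e^{\sigma\Pi/2}$. Finally, replace $B$ by $B\langle B\rangle^{-1}$. ∎

At $(s,\zeta)=(0,-1)$ we have $X=-\xi\Pi$, so the whole construction takes place in the commutative algebra spanned by $1$ and $\Pi$. Taking logarithms shows that $\sigma=2\langle\xi\rangle=0$ and $B=e^{-b\Pi/2}\langle e^{-b\Pi/2}\rangle^{-1}$, where $b^+-b=2\xi$. Explicitly,

$$b=b_1\sin\psi+b_2\sin2\psi,\qquad \psi=q\theta-\pi\varpi,\qquad b_l=\frac{2c^0_{lq}}{Q\sin\pi l\varpi}. \tag{10}$$

Proposition 1(a) gives $|b_1|,|b_2|\asymp\kappa$. Since $b$ is odd in $\psi$, the matrix $\langle e^{-b\Pi/2}\rangle$ is scalar.

The Schwarz lemma on the disc $|\zeta|<R$ now gives

$$|B(\theta;0,0)-B(\theta;0,-1)|+Q|\sigma(0,0)|\le C\kappa/R. \tag{11}$$

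From now on $\zeta=0$. We have $Q\sigma(s)=2\beta_0[\cos(\Phi_0+s)+O(\kappa)]$, so (11) implies $|\cos\Phi_0|\le C(\kappa+1/R)$. Cauchy's estimate then gives $Q|\sigma'(s)|\asymp\kappa$ for real $|s|\le\frac12$. By (11), $\sigma$ has a real zero $s_*=O(1/R)$. Another application of Cauchy's estimate gives

$$B(\theta;s,0)=B(\theta;0,-1)+O(\kappa/R)\qquad\text{whenever } s=s_*+o(1). \tag{12}$$

## 5. The Normal Form in a Region of Overlap

In this section $s$ is real. Error terms are uniform in real $\theta$ and include any fixed number of $y$-derivatives. Put $\tau_*=K^2|\mathcal J|$. Proposition 1(c) gives

$$K^2Q^{-1/2}\log^CQ=o(\tau_*),\qquad Q\tau_*\to0. \tag{13}$$

We consider parameters with $\Omega,\sigma=O(\tau_*)$ and $s=s_*+o(1)$.

### 5.1. Averaging

By (8), $A(\theta)$ and $B(\theta)$ act as Möbius maps on the circle $e^{\mathrm iy}$. Denote their lifts near the identity by $\mathcal M_\theta$ and $H_\theta$. The matrix $e^{-b\Pi/2}$ acts as the time-$b$ map $\phi_b$ of $\dot y=\sin y$, and $\mathcal M_\theta$ is the time-one map of $\dot y=2\operatorname{Im}(\xi e^{\mathrm iy})$. Thus

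$$f_\theta(y)=\mathcal M_\theta(y)+2\pi\Omega-\tfrac14K^2\sin(2y+2u)+O(K^3),\qquad \mathcal M_\theta\circ H_\theta=\phi_\sigma\circ H_{\theta+\alpha}.$$

Write $e^{2\mathrm iu}=2J_{2m_0}(2a+2s)\cos kq\theta+g(\theta)$. Since $H_{\theta+\alpha}=H_\theta+O(K)$, we obtain

$$H_{\theta+\alpha}^{-1}\circ f_\theta\circ H_\theta(y)=y+F_0+F_1+o(\tau_*),$$

where

$$F_0=\frac{2\pi\Omega+\sigma\sin H_\theta-\frac12K^2\mathcal J\cos kq\theta\,\sin2H_\theta}{H_\theta'},\qquad F_1=-\tfrac14K^2\operatorname{Im}(gG),\qquad G=\frac{e^{2\mathrm iH_\theta}}{H_\theta'} .$$

The term $F_1$ is larger than $F_0$, but we now show that it averages out.

Let $F(\theta)$ be $G$, or one of its $y$-derivatives, at a fixed $y$. It is a holomorphic function of the entries of $B$, so $|\hat F_l|\le Ce^{-|l|/(2Q)}$. Lemmas 2 and 3 give $B(\theta+n\alpha)=A_nB(\theta)+O(n/Q)$, and therefore

$$\|F(\cdot+n\alpha)-F\|_2^2\le\frac nQ\log^CQ\qquad(n\le Q).$$

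If $\nu_l\ge1$, some power of two $n\le Q$ has $\frac14\le n\|l\omega\|\le\frac12$. Parseval's identity, summed over these $n$, gives

$$\sum_l(1+\nu_l)|\hat F_l|^2\le\log^CQ. \tag{14}$$

Truncate $G$ to $|l|\le Q\log^2Q$ and $g$ to $|m|\le4m_0$. This changes $F_1$ by $o(\tau_*)$. On the range $|\mu|\le2Q\log^2Q$ we have $\sum(1+\nu_\mu)^{-1}\le\log^CQ$ by (5). On the same range, $\nu_\mu^{-1}\le(1+\nu_\mu)^{-1}\log^CQ$ for $\mu\ne0$. By (14) and Cauchy–Schwarz, $\sum|\hat F_l|\le\log^CQ$.

Now use

$$(1+\nu_m)^{1/2}\le(1+\nu_l)^{1/2}+(1+\nu_{m+l})^{1/2}$$

and Young's convolution inequality. With (14) and Proposition 1(c), we get

$$\sum_{m,l}\frac{|\hat g_m||\hat F_l|}{1+\nu_{m+l}}\le\|\hat g\|_-\log^CQ\le Q^{-1/2}\log^CQ .$$

Hence $\langle F_1\rangle=o(\tau_*)$. Moreover, $h_1^+-h_1=F_1-\langle F_1\rangle$ has a solution $h_1=O(Q^{-1/2}\log^CQ)$.

The substitution $y\mapsto y+h(\theta,y)$ turns a map $y+F$ into

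$$y+F+h-h^++O\big(\|h\|(\|F\|+\|h^+-h\|)\big),$$

where the norms include one more derivative. Take first $h=h_1$. By (13), the new map is $y+F_0+o(\tau_*)$.

The function $F_0$ is holomorphic and $O(\tau_*)$ for $|\operatorname{Im}\theta|<1/(2Q)$. By (6), the equation $h_0^+-h_0=F_0-\langle F_0\rangle$ has a solution $h_0=O(Q\tau_*)$. A second substitution, with $h=h_0$, gives the map

$$y\mapsto y+\langle F_0\rangle(y)+o(\tau_*). \tag{15}$$

### 5.2. The averaged vector field

By (12), replacing $H_\theta$ by $\phi_{b(\theta)}$ changes $F_0$ by $O(\tau_*/R)$. If $\cos y=\tanh z$, then

$$\cos\phi_b(y)=\tanh(z-b),\qquad \frac{\sin\phi_b(y)}{\phi_b'(y)}=\sin y,\qquad \frac1{\phi_b'(y)}=\cosh b-\cos y\sinh b .$$

We also have $\langle\sinh b\rangle=0$ and $kq\theta=k\psi+O(1/Q)$. Therefore

$$\langle F_0\rangle=2\pi\Omega\langle\cosh b\rangle+\sigma\sin y-K^2\mathcal J\sin y\,\big\langle\cos k\psi\,\cos\phi_b(y)\big\rangle+O(\tau_*/R).$$

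Expand

$$\cos\phi_b(y)=\sum_{i\le j}\frac{(-b)^i}{i!}P_i(\cos y)+O(\kappa^{j+1}).$$

For $i<j$ the trigonometric polynomial $b^i$ has degree less than $k=2j-1$, so it does not contribute. In $b^j$, only the term $jb_1b_2^{j-1}\sin\psi\sin^{j-1}2\psi$ contains the frequency $k$. Since $j$ is even,

$$\langle b^j\cos k\psi\rangle=(-1)^{j/2}\,j\,2^{-j}b_1b_2^{j-1}.$$

Define

$$\tau=-\frac{(-1)^{j/2}K^2\mathcal J\,b_1b_2^{j-1}}{2^j(j-1)!},\qquad\text{so that}\quad|\tau|\asymp\kappa^j\tau_* .$$

Choose the parameters

$$\Omega=\frac{\tau\lambda_0}{2\pi\langle\cosh b\rangle},\qquad s=s_*+\frac{\tau\lambda_1}{\sigma'(s_*)} .$$

Then $s-s_*=o(1)$ by (13), and $\sigma=\tau\lambda_1(1+o(1))$. Thus (15) has the form (4), with

$$E=O(\kappa)+O(\kappa^{-j}/R)+o(1).$$

This is less than $\eta$ in $C^r$ if $\kappa$ is small, then $R$ is large, and then $K$ is small. Finally, $\varepsilon=(a+s)\pi^{-1}\sin\pi\omega$ with $a\asymp\kappa^2K^{-2}$. This proves Theorem 2. ∎

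Note that $\cos(\Phi_0+s_*)=O(\kappa)$, so $a+s_*$ lies within $O(\kappa)$ of a zero of $J_0$. The pockets therefore lie in regions of overlap.

## 6. Summary

We have shown that the main tongue of the quasiperiodically forced circle map contains open regions with any prescribed number of attracting invariant curves. This holds for the original sinusoidal map, for every frequency of constant type, and for all sufficiently small $K$. In suitable regions of overlap the dynamics is governed by the vector field $\lambda_0+\lambda_1\sin y+V_j(y)$.

The result is consistent with the observation of at most two attractors for small $K$ and moderate forcing, because our pockets move to infinity in $\varepsilon$ as $K\to0$. We have not estimated $K_N$, and we do not know whether the number of attractors is bounded for each fixed $K$. All curves constructed here are analytic, and we make no claim about the nonsmooth bifurcations seen for $K$ near 1.

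## Appendix: Details on the Choice of the Forcing Amplitude

We prove Proposition 1 by averaging over $a\in\mathcal A$. Appendix A.1 replaces the Bessel coefficients by cosines. Appendix A.2 shows that their phases behave like independent random variables. Appendix A.3 estimates the sums $S_n$ and $T_n$, and App. A.4 selects $a$.

### A.1. The Bessel coefficients

We use the following standard estimates. For integers $m$ and real $x\ge1$ [Landau, 2000; Krasikov, 2011],

$$J_m(x)^2\le Cx^{-1/2}\big(1+\big||m|-x\big|\big)^{-1/2}, \tag{A.1}$$

and, for $|m|\le x-x^{1/3}$,

$$J_m(x)=\sqrt{2/\pi}\,(x^2-m^2)^{-1/4}\Big[\cos\Phi_m(x)+O\big(x^2(x^2-m^2)^{-3/2}\big)\Big]. \tag{A.2}$$

Shifting the contour in the Fourier integral gives, for complex $z$ and $v>0$,

$$|J_m(z)|\le\exp\big(|\operatorname{Re}z|\sinh v+|\operatorname{Im}z|\cosh v-|m|v\big). \tag{A.3}$$

Put $W'=Q^{1-2\delta}$ and $\gamma_m=\sqrt{1-m^2/m_0^2}$. In this Appendix we set $\beta_m=0$ for $|m|>m_0-W'$. Then $\beta_m^2\le CQ^\delta$.

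There are at most $C\Lambda$ indices $|m|<m_0$ with $\nu_m\le\Lambda$. They are $Q/(C\Lambda)$-separated from each other and, by (7), from $\pm m_0$. Since $\beta_m^2\le C\kappa^2(Q/(m_0-|m|))^{1/2}$, we obtain for $\Lambda\ge1$

$$\sum_{\nu_m\le\Lambda}\beta_m^2\le C\kappa^2\Lambda,\qquad \sum_{\nu_m\le\Lambda}\beta_m^4\le C\kappa^4\Lambda\log2\Lambda,\qquad \|\beta\|_-^2\le C\kappa^2\log Q. \tag{A.4}$$

For $|m|\le2m_0$ let

$$e_m=\sup_{|s|\le2}\big|\tfrac12KQJ_m(a+s)-\beta_m\cos(\Phi_m+\gamma_ms)\big| .$$

We estimate $e_m$ in three ranges, using the addition formula $J_m(a+s)=\sum_iJ_i(s)J_{m-i}(a)$ and the bound $|J_i(s)|\le Ce^{-|i|}$.

*The range $|m|\le m_0-W'$.* Terms with $|i|>Q^\delta$ are negligible. For the others,

$$\Phi_{m-i}=\Phi_m+i\varphi+O(Q^{-1+3\delta}),\qquad \varphi=\arccos(m/a).$$

Insert (A.2) and use $\sum_iJ_i(s)\cos(\Phi+i\varphi)=\cos(\Phi+s\sin\varphi)$. Replacing $a$ by $m_0$ in the amplitude and in $\sin\varphi$ costs a relative error $O(W/W')$. Hence

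$$e_m\le CQ^{-\delta}\beta_m. \tag{A.5}$$

*The range $|m|\ge m_0+W'$.* By (A.3) with $v=Q^{-2\delta}$, $e_m$ is smaller than any power of $1/Q$.

*The range $||m|-m_0|<W'$.* By (A.1) and the addition formula, the mean of $e_m^2$ over $\mathcal A$ is at most $C(Q/W)^{1/2}$. By (5) and (7), $\sum(1+\nu_m)^{-1}\le C(W'/Q)\log Q$ on this range.

Altogether,

$$\frac1W\int_{\mathcal A}\|e\|_-^2\,da\le CQ^{-\delta/2}\log Q. \tag{A.6}$$

The sum in Proposition 1(c) is treated in the same way. Split it into the zone $0<||m|-2m_0|\le D=10W$ and the dyadic zones $D/2<||m|-2m_0|\le D$ beyond it. In each zone, the mean over $\mathcal A$ of $\sup_{-1\le s\le 1}J_m(2a+2s)^2$ is at most $C(QD)^{-1/2}$. Also $\sum(1+\nu_m)^{-1}\le C(D/Q)\log Q$ there. Hence

$$\frac1W\int_{\mathcal A}\ \sup_{-1\le s\le1}\sum_{|m|\le4m_0,\ |m|\ne2m_0}\frac{J_m(2a+2s)^2}{1+\nu_m}\,da\le\frac{C\log Q}{Q}. \tag{A.7}$$

### A.2. Independence of the phases

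**Lemma 4.** *Fix $d$ and a bound for the integers $n_1,\dots,n_d$, and let $\delta$ be small enough in terms of $d$. Suppose that $n_1\ne0$, that $m_i\in[0,m_0]$, and that $|m_1-m_i|\ge Q^{1-4\delta}$ for $i\ge2$. Then, for large $Q$,*

$$\Big|\frac1W\int_{\mathcal A}\exp\Big(\mathrm i\sum_i n_i\Phi_{m_i}(a)\Big)\,da\Big|\le Q^{-4\delta}.$$

*Proof.* In this proof, constants in exponents depend only on $d$. Write the phase as $Q\Psi(a/Q)$. Then $\Psi'(x)=F(x^2)/x$, where

$$F(v)=\sum_i n_i(v-v_i)^{1/2},\qquad v_i=m_i^2/Q^2.$$

On the range of integration, $z_i=(v-v_i)^{-1}$ lies in $[1/C,CQ^{3\delta}]$, and $|z_1-z_i|\ge Q^{-8\delta}/C$ for $i\geq2$.

The derivative $F^{(l)}$ is a nonzero constant times $\sum_i n_i(v-v_i)^{1/2}z_i^l$. Combine $F,\dots,F^{(d-1)}$ according to the coefficients of the polynomial $\prod_{i\ge2}(z-z_i)$. The result is

$$n_1(v-v_1)^{1/2}\prod_{i\ge2}(z_1-z_i).$$

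It follows that $\max_{1\le l\le d}|\Psi^{(l)}|\ge Q^{-C\delta}$ at every point. On the other hand, $|\Psi^{(l)}|\le Q^{C\delta}$ for $1\le l\le d+1$.

Cut the range into $Q^{C'\delta}$ intervals, on each of which one fixed derivative has modulus at least $\frac12Q^{-C\delta}$. Apply van der Corput's lemma [Stein, 1993] if $l\ge2$, and integrate by parts if $l=1$. The average is at most $Q^{-1/d+C''\delta}$, which proves the lemma. ∎

Put $L=R^{16}$ and

$$\mathcal L=\{0\le m<m_0:\nu_m\le L\}\setminus\{q,2q\}.$$

This set has at most $CL$ elements. We suppress the corresponding modes with the density $\chi(\Phi)=\sin^{2R^2}\Phi/\langle\sin^{2R^2}\rangle$, which has period $\pi$ and satisfies

$$\langle\chi\cos^4\rangle=\frac{3}{(2R^2+2)(2R^2+4)}\le R^{-4}.$$

Define

$$\mathbb E F=\frac1W\int_{\mathcal A}F\prod_{m\in\mathcal L}\chi(\Phi_m)\,da .$$

Let $\mathbb E_0$ be the expectation for independent phases $\Phi_m$, $m\ge0$, which have density $\chi$ for $m\in\mathcal L$ and are uniform otherwise.

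Call $m$ *low* if $\nu_m\le Q^{3\delta}$, and *high* otherwise. Low indices in $[0,m_0)$ are $Q^{1-4\delta}$-separated from each other and from $m_0$. Expanding the weight into monomials and applying Lemma 4 gives two rules.

**(I)** Let $F$ be a trigonometric monomial of bounded degree in at most four phases, whose indices are low or equal to $m_0$. Then $|\mathbb EF-\mathbb E_0F|\le C_RQ^{-4\delta}$. In particular $\mathbb E1=1+o(1)$.

**(II)** Let $F=\exp\mathrm i(\pm\Phi_{m_1}\pm\dots\pm\Phi_{m_4})$. Suppose that $|m_1|$ is at distance at least $Q^{1-4\delta}$ from $\mathcal L$ and from $|m_2|,|m_3|,|m_4|$. Then $|\mathbb EF|\le C_RQ^{-4\delta}$.

### A.3. The quadratic sums

Fix $n=tQ$ and put $w_m=\min(t,1/\nu_m)$, so that $w_m\le2/(1+\nu_m)$. All indices below have modulus at most $4m_0$. By (5),

$$\sum w_m^2\le Ct,\qquad \sum w_m\le C\log Q.$$

By (8), it suffices to consider one nonzero entry of $S_n$ and one of $T_n$. The first is $-\sum c_md_me^{\mathrm im\theta}$, where $d_m=Q^{-1}\sum_{i<n}e^{\mathrm imi\alpha}$ and $|d_m|\le w_m$. Hence

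$$\|S_n\|_2^2\le Ct\|c\|_-^2. \tag{A.8}$$

The square of this entry, and the entry of $T_n$, both have the form

$$Z(c,c)=\sum_{m,l}c_mc_lD_{m,l}\,e^{\mathrm i(m-l)\theta},\qquad |D_{m,l}|\le C\big(w_mw_l+w_{m-l}\min(w_m,w_l)\big). \tag{A.9}$$

For the square this follows from $c_{-l}=(-1)^lc_l$. For $T_n$, performing either geometric sum first gives

$$|D_{m,l}|\le C(w_m+w_{m-l})/\nu_l,\qquad |D_{m,l}|\le C(w_l+w_{m-l})/\nu_m,$$

and also $|D_{m,l}|\le t^2$. These bounds imply (A.9).

In both cases the mean satisfies

$$|\langle Z\rangle|\le\sum|c_m|^2w_m^2. \tag{A.10}$$

For $T_n$ this uses $c_m^2=c_{-m}^2$ and $D_{m,m}+D_{-m,-m}=|d_m|^2$.

Applying Young's inequality to the first term in (A.9), and Cauchy–Schwarz to the second, gives

$$\|Z(c,c')\|_2^2\le Ct\log Q\;\|c\|_-^2\|c'\|_-^2,\qquad \sum_\mu\Big(\sum_m|D_{m,m-\mu}|\Big)^2\le Ct\log^2Q. \tag{A.11}$$

For $|s|\le2$ and $|\zeta|\le2R$, the coefficient $c_m(s,\zeta)$ differs by at most $3Re_m$ from

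$$\tilde c_m=\beta_m\big[\cos(\Phi_m+\gamma_ms)+\zeta\,1_{|m|\notin\{q,2q\}}\cos\Phi_m\big].$$

**Lemma 5.** *For these $s$ and $\zeta$, $\ \mathbb E\|Z(\tilde c,\tilde c)\|_2^2\le C\kappa^4t^{3/2}+tQ^{-\delta/2}$.*

*Proof.* Let $\bar\beta_m=C\beta_m$ if $\nu_m\le L$, and $\bar\beta_m=CR\beta_m$ otherwise. By the choice of $\chi$ and by (I), both $\mathbb E_0|\tilde c_m|^4$ and $\mathbb E|\tilde c_m|^4$ are at most $\bar\beta_m^4$. Dyadic summation of (A.4), with $L=R^{16}$, gives

$$\sum\bar\beta_m^2w_m^2\le C\kappa^2\big(t+R^2\min(t,L^{-1})\big)\le C\kappa^2t^{7/8},$$

$$\sum\bar\beta_m^4w_m^2\le C\kappa^4\big(t^{3/4}+R^4\min(t,L^{-1})^{3/4}\big)\le C\kappa^4t^{1/2}.$$

By (A.10) and Minkowski's inequality, $\mathbb E|\langle Z\rangle|^2\le C\kappa^4t^{7/4}$. It remains to treat the Fourier modes $\mu=m-l\ne0$. We split their terms into two classes.

*Both $m$ and $l$ are low.* By (I), (A.11) and $\beta_m^2\le CQ^\delta$, replacing $\mathbb E$ by $\mathbb E_0$ costs at most $C_RtQ^{-2\delta}\log^2Q$.

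Under $\mathbb E_0$, the $\tilde c_m$ with $m\ge0$ are independent and symmetric. So $\mathbb E_0[\tilde c_m\tilde c_l\overline{\tilde c_{m'}\tilde c_{l'}}]$ vanishes unless the absolute values of the four indices are equal in pairs. When $m-l=m'-l'=\mu\neq0$, this leaves at most four values of $m'$ for each $m$. The contribution of this class is therefore at most

$$C\sum_{m,l}\bar\beta_m^2\bar\beta_l^2|D_{m,l}|^2\le C\Big(\sum\bar\beta_m^2w_m^2\Big)^2+C\sum w_\mu^2\sum\bar\beta_m^4w_m^2\le C\kappa^4t^{3/2}.$$

*At least one index is high.* Split into the terms with $m$ high and the terms with $m$ low and $l$ high. By the symmetry of the bound (A.9), it suffices to treat the first kind, for which

$$|D_{m,m-\mu}|\le Cw_m(w_{m-\mu}+w_\mu).$$

Expand the square of the $\mu$th Fourier coefficient as a sum over high $m$ and $m'$. The triples $(\mu,m,m')$ to which (II) applies with $m_1=m'$ contribute at most $C_RtQ^{-2\delta}\log^2Q$.

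For the other triples we bound the expectation by $C_RQ^{2\delta}$, and we use $w_{m'-\mu}+w_\mu\le2t$. Put $D=Q^{1-4\delta}$. By (5), the sum of $w$ over the high indices in any interval of length $2D$ is at most $CQ^{-3\delta}$.

If $|\mu|\ge D$, then for fixed $(m,\mu)$ the remaining $m'$ lie in at most $C_R$ such intervals. These triples contribute at most

$$C_RQ^{2\delta}\,t\,Q^{-3\delta}\sum_{m,\mu}w_m(w_{m-\mu}+w_\mu)\le C_RtQ^{-\delta}\log^2Q .$$

If $0<|\mu|<D$, then $\mu$ is high. The sum over $m'$ is at most $Ct\log Q$, while

$$\sum_{0<|\mu|<D}\ \sum_{m\text{ high}}w_m(w_{m-\mu}+w_\mu)\le CQ^{-3\delta}\log Q .$$

For the term $w_mw_{m-\mu}$, this follows by fixing $l=m-\mu$ and summing first over the high $m$ within distance $D$ of $l$. These triples also contribute at most $C_RtQ^{-\delta}\log^2Q$. ∎

### A.4. Proof of Proposition 1

We measure subsets of $\mathcal A$ with the weight that defines $\mathbb E$. This weight is bounded by $C_R$.

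The function $\|Z(\tilde c,\tilde c)\|_2^2$ is subharmonic in $s$ and in $\zeta$. Its supremum over $|s|\le1$, $|\zeta|\le R$ is therefore at most $16$ times its mean over $|s|\le2$, $|\zeta|\le2R$. Lemma 5 and Markov's inequality show that, outside a set of measure $1/100$, this supremum is at most

$$C(\ell+1)^2\big(\kappa^4t^{3/2}+tQ^{-\delta/2}\big)$$

for all $t=2^{-\ell}$ and both choices of $Z$.

By (A.6) and (A.7), outside a further set of measure $o(1)$ we have $\|e\|_-^2\le Q^{-\delta/4}$, and the sum in (c) obeys the stated bound. For the remaining $a$, (A.4) gives $\|\tilde c\|_-,\|c\|_-\le\log Q$. By (A.11),

$$\|Z(c,c)-Z(\tilde c,\tilde c)\|_2^2\le tQ^{-\delta/5}.$$

Together with (A.8), this proves (b).

Finally, consider

$$F=\cos^2\Phi_q\,\cos^2\Phi_{2q}\,\cos^2(2\Phi_{m_0}+\pi/4).$$

By (I), $\mathbb EF=\frac18+o(1)$. Since $F\le1$, the set where $F\ge\frac1{16}$ has measure greater than $\frac1{20}$. We can therefore choose $a$ in this set and outside the exceptional sets above.

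All three cosines then have modulus at least $\frac14$. With (A.5) this gives (a). Since $\Phi_{2m_0}(2a)=2\Phi_{m_0}(a)+\pi/4$, formula (A.2) gives

$$|\mathcal J|\asymp(QW)^{-1/4}=Q^{-1/2+3\delta/4}.$$

Changing $a$ by a real $|s|\le1$ changes this phase by $O(\sqrt{W/Q})$ and the amplitude by a factor $1+o(1)$. This completes the proof of (c). ∎
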